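\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill $\square$\vskip .2cm}
\newcommand{\PE}{P_{\mathcal E}}
\newcommand{\EE}{E_{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newtheorem{remark}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}
\title{The maximal degree of preferential attachment graphs with arbitrary random edge additions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Preferential attachment graphs with weights ``degree $+\,\beta$'' are considered, in which the vertices arrive with independent, identically distributed numbers of edges $X_1,X_2,\ldots$ of mean $m\le\infty$. The vertex of maximal degree is shown to freeze if and only if $E[X_1^{2+\beta/m}]<\infty$. With no assumption on the distribution, and uniformly over all distributions, the maximal degree at step $n$ has the order of the $\ell^{r_n}$ norm of $(X_1,\ldots,X_n)$, where $r_n=2+\beta n/(X_1+\cdots+X_n)$. Its exact almost sure asymptotics are found for every distribution with finite mean, and limit laws are given for power-law tails. The methods also apply when the edges of a new vertex choose their endpoints independently or sequentially.
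\end{abstract}

\noindent{\sl Abbreviated title}: Maximal degree with random edge additions\\
{\sl AMS subject classifications}: Primary 05C80; secondary 60G42, 60G70.

\section{Introduction and results}

In the preferential attachment tree of Barab\'asi and Albert \cite{BA}, the largest degree grows at the same rate as the degree of a fixed vertex (M\'ori \cite{Mori}), and one vertex eventually holds it forever. Such a vertex is now called a ``persistent hub'' \cite{DM}. Much is known about how its existence depends on the weight function (see \cite{DM}, \cite{Gal}, \cite{BB}, \cite{Iyer1}, \cite{Iyer2}). Less is known about the effect of a random number $X$ of edges per vertex, which allows a late vertex to be born with a large degree.

For linear weights, Athreya, Ghosh and Sethuraman \cite[Theorem 1.1]{AGS} proved that the rescaled maximal degree converges, and that the hub persists, provided $E[X^s]<\infty$ for some $s>2+\beta/E[X]$. Banerjee and Bhamidi \cite{BB} treat general weights with sequentially attached edges. For linear weights their persistence criterion requires all moments of $X$, and their non-persistence criterion does not apply. Deijfen, van den Esker, van der Hofstad and Hooghiemstra \cite{DEHH} showed that the tail of $X$ determines the limiting degree distribution's exponent once it is heavier than the power law created by the attachment. The degree of a fixed vertex under random edge additions is also studied in \cite{PRR}. For the related model with a fixed number of edges and additive ``fitnesses,'' S\'enizergues \cite{Sen} proved convergence of the maximal degree under a growth bound on the fitnesses, and Lodewijks and Ortgiese \cite{LO} found three regimes for it according to the tail exponent of the fitness.

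The aim of this article is to remove the moment assumption from the results of \cite{AGS} on the maximal degree. We find the exact condition under which their conclusions hold, and we describe the maximal degree when that condition fails. In place of the branching process embedding of \cite{AGS}, we condition on the edge numbers and compare the degrees with their conditional means, as is done for fitnesses in \cite{LO}. The martingales involved are those of \cite{Mori}. The main new tools are upper and lower bounds on their maximum which hold for every deterministic sequence of edge numbers.

\subsection{Model}

Fix $\beta>-1$. Let $X,X_1,X_2,\ldots$ be independent and identically distributed positive integer valued random variables. No moment is assumed finite. The graph $G_0$ consists of two vertices $v_1,v_2$ and an edge between them. At step $n\ge1$, a vertex $v_{n+2}$ arrives with $X_n$ edges, which are attached to vertices of $G_{n-1}$ to form $G_n$. Write $d_i(n)$ for the degree of $v_i$ in $G_n$, and set
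$$w_i(n)=d_i(n)+\beta,\qquad T_n=\sum_{k=1}^nX_k,\qquad S_n=\sum_{i=1}^{n+2}w_i(n)=2+2\beta+2T_n+\beta n.$$

The $X_n$ edges are divided into ``bundles'' by a partition $\Pi_n$. The joint law of the partitions given $\{X_k\}$ is arbitrary, and we call it the {\it rule}. Let $\mathcal E$ be the $\sigma$-algebra generated by $\{X_k,\Pi_k\}_{k\ge1}$. Given $\mathcal E$ and the first $n-1$ steps, the bundles of $\Pi_n$ choose their endpoints independently, each choosing $v_i$ with probability
\begin{equation}\label{choice}
w_i(n-1)/S_{n-1},\qquad 1\le i\le n+1.
\end{equation}
Three rules are of particular interest.

(A) There is one bundle at each step. For $\beta\ge0$ and $E[X]<\infty$, this is the model of \cite{AGS}.

(B) Each edge is a bundle. Apart from the initial graph, this is the model of \cite{DEHH}.

(C) The edges are attached one at a time, and the weights of the old vertices are updated after each edge. Apart from the initial graph, this is the linear case of \cite{BB}. To obtain the bundles, note as in \cite{BM} that the $j$th edge makes a fresh choice from (\ref{choice}) with probability $S_{n-1}/(S_{n-1}+j-1)$, and otherwise copies a uniformly chosen earlier edge of the same step. The edges descending from one fresh choice form a bundle.

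Unless a rule is named, the results below hold for every rule.

\subsection{Results}

Let $M_n=\max_id_i(n)$, and let $I_n$ be the smallest index with $d_{I_n}(n)=M_n$. Put
$$m=E[X]\in[1,\infty],\qquad r=2+\beta/m,\qquad \theta=1/r.$$
Thus $r>1$ always, and $r=2$ when $m=\infty$. The first result gives the threshold for a persistent hub.

\begin{thm}\label{hub}
(i) Suppose $E[X^r]<\infty$. Then a.s.\ there are distinct $\gamma_1,\gamma_2,\ldots\in(0,\infty)$, with $\gamma_i\to0$, such that
$$\lim_{n\to\infty}\ \max_{1\le i\le n+2}\Big|\frac{d_i(n)}{n^\theta}-\gamma_i\Big|=0.$$
In particular, $M_n/n^\theta\to\max_i\gamma_i$ and $I_n$ is eventually constant, a.s.

(ii) Suppose $E[X^r]=\infty$. Then a.s.
$$\limsup_{n\to\infty}\frac{M_n}{n^\theta}=\infty,\qquad \lim_{n\to\infty}\frac{d_i(n)}{M_n}=0\ \text{ for every }i,\qquad \lim_{n\to\infty}I_n=\infty.$$
\end{thm}

\begin{remark}\rm
Each of the conclusions (iii) and (iv) of \cite[Theorem 1.1]{AGS} is therefore equivalent to $E[X^r]<\infty$. For rule (A) with $\beta\ge0$, sufficiency could also be obtained by sharpening the Borel--Cantelli step in \cite{AGS}. Part (i) shows as well that, for each $k$, the ordered list of the $k$ vertices of largest degree freezes.
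\end{remark}

The next result gives the order of $M_n$ for all distributions at once. Define
$$r_n=2+\frac{\beta n}{T_n},\qquad L_n=\Big(\sum_{k=1}^nX_k^{r_n}\Big)^{1/r_n}.$$

\begin{thm}\label{order}
For every $\epsilon>0$ there is $K<\infty$, depending only on $\epsilon$ and $\beta$, such that for every distribution of $X$, every rule, and every $n\ge1$,
$$P\big(L_n/K\le M_n\le KL_n\big)\ \ge\ 1-\epsilon.$$
\end{thm}

\begin{remark}\rm
When $\beta=0$, the maximal degree is thus always of order $(X_1^2+\cdots+X_n^2)^{1/2}$. The proof uses only that $X_1,\ldots,X_n$ are exchangeable.
\end{remark}

When the mean is finite, the order can be refined to an almost sure equivalence. Let $m(x)=E[X\wedge x]$ and
\begin{equation}\label{an}
a_n=\exp\int_1^n\frac{m(x)}{2m(x)+\beta}\,\frac{dx}{x},\qquad H_n=\max_{1\le k\le n}X_k\frac{a_n}{a_k}.
\end{equation}

\begin{thm}\label{as}
Suppose $m<\infty$ and $E[X^r]=\infty$. Then $M_n/H_n\to1$ a.s. If in addition $\beta=0$ or $E[X\log X]<\infty$, then
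$$\lim_{n\to\infty}\frac{M_n}{\max_{1\le k\le n}X_k(n/k)^\theta}=1\quad\text{a.s.}$$
\end{thm}

\begin{remark}\rm
Theorems \ref{hub}(i) and \ref{as} together give the a.s.\ asymptotics of $M_n$ for every distribution allowed in \cite{AGS}. In Theorem \ref{as}, neither the rule nor the attachment choices affect $M_n$ to first order.
\end{remark}

Finally, we turn to power-law tails. For $0<\alpha<1$, let $\{(t_j,x_j)\}_{j\ge1}$, with $x_1>x_2>\cdots$, be a Poisson process on $(0,1)\times(0,\infty)$ with intensity $dt\,\alpha x^{-\alpha-1}dx$. Give the $j$th point two ``ends'' $(j,0)$ and $(j,1)$, each of mass $x_j$. Independently for each $j$, link $(j,1)$ to one of the ends of the points with $t_l<t_j$, chosen proportionally to mass. Let $\mathcal M_\alpha\in(0,\infty)$ be the largest total mass of a connected set of ends.

\begin{thm}\label{limits}
Suppose $P(X>x)$ is regularly varying with index $-\alpha<0$, and choose $b_n$ with $nP(X>b_n)\to1$.

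(i) If $1\le\alpha<r$, then for $x>0$,
$$P(M_n\le xb_n)\to\exp\Big\{-\frac{r}{r-\alpha}\,x^{-\alpha}\Big\}.$$

(ii) If $P(X>x)\sim cx^{-r}$ with $c>0$, then for $x>0$,
$$P\big(M_n\le x(cn\log n)^\theta\big)\to\exp\{-x^{-r}\}.$$

(iii) If $\alpha<1$, then under rule (A), $M_n/b_n\to\mathcal M_\alpha$ in distribution.
\end{thm}

\begin{remark}\rm
The ranges $\alpha>r$, $1<\alpha<r$ and $\alpha<1$ are the counterparts of the weak, strong and extreme disorder regimes of \cite{LO}. Part (i) includes $\alpha=1$ with $m=\infty$. In the infinite mean cases not covered by Theorem \ref{limits}, we determine $M_n$ only up to a tight factor.
\end{remark}

Section 2 contains the martingale bounds and the estimates on their normalization. The four theorems are proved in Section 3.

\section{Martingales and some estimates}

Throughout, $C$ is a finite constant which depends only on $\beta$ and may change from line to line. A constant $C_\epsilon$ may also depend on $\epsilon$. Set
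$$\kappa=\min\{1,1+\beta\},\quad r_-=1+\kappa,\quad r_+=\max\{2,2+\beta\},\quad q=r_++1,\quad p=2q.$$
For $x\ge1$ we have $\kappa x\le x+\beta\le Cx$ and $r_-\le2+\beta/x\le r_+$. Also $n\le T_n\le S_n\le CT_n$ for $n\ge1$.

Write $\PE$ and $\EE$ for probability and expectation given $\mathcal E$. Let $\F_n$ be generated by $\mathcal E$ and the choices made in the first $n$ steps. In subsections 2.1--2.3 we work under $\PE$, so that $\{X_k\}$ is an arbitrary fixed sequence.

\subsection{Normalized weights}

Let $Q_0=1$ and
$$Q_n=\prod_{k=1}^n\Big(1+\frac{X_k}{S_{k-1}}\Big),\qquad N_i(n)=\frac{w_i(n)}{Q_n},\qquad N^*(n)=\max_iN_i(n),$$
with $N_i(n)=0$ for $i>n+2$. Then $M_n+\beta=Q_nN^*(n)$. Define also
$$Y_n=\frac{X_n}{Q_n},\qquad Z_n=\frac{S_n}{Q_n}=\sum_iN_i(n),\qquad \rho_n=1-\frac{Q_{n-1}}{Q_n}=\frac{X_n}{S_{n-1}+X_n}.$$
Since $Z_{n-1}=(S_{n-1}+X_n)/Q_n$, we have
\begin{equation}\label{basic}
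Y_n=\rho_nZ_{n-1},\qquad \kappa Y_n\ \le\ N_{n+2}(n)=Z_n-Z_{n-1}\ \le\ CY_n.
\end{equation}
We will compare $N^*(n)$ with
$$R_n=\max_{1\le k\le n}Y_k\qquad\text{and}\qquad A_n=\Big(\sum_{k=1}^nY_k^q\Big)^{1/q}.$$
By convention $A_0=Y_1$. Note that $Y_1\ge S_0/(S_0+1)\ge1/C$.

\begin{lem}\label{step}
Let $U$ and $U'$ be the sums of $N_i(n-1)$ and of $N_i(n)$ over a given set of vertices of $G_{n-1}$. Then $U'\ge(1-\rho_n)U$ and $E[U'|\F_{n-1}]=U$. If $g$ is convex with a locally Lipschitz derivative, then
\begin{equation}\label{taylor}
E[g(U')|\F_{n-1}]\ \le\ g(U)+\tfrac12\rho_nY_nU\mathop{\rm ess\,sup}_{[0,U+Y_n]}g''.
\end{equation}
If $g_s(x)=(1-x/s)_+^2$ with $s>0$, and $\rho_n\le1/2$, then
\begin{equation}\label{gs}
E[g_s(U')|\F_{n-1}]\ \le\ g_s(U)+4\rho_n\min\{1,Y_n/s\}.
\end{equation}
\end{lem}

{\it Proof.} Write $U'=x+Y_nV$, where $x=(1-\rho_n)U$ and $V\in[0,1]$ is the fraction of the new edges received by the set. By (\ref{choice}), $V$ has conditional mean $U/Z_{n-1}$. So $Y_nV$ has conditional mean $\rho_nU=U-x$, which gives the first two claims.

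Let $G$ be the essential supremum in (\ref{taylor}). As $V^2\le V$,
$$g(U')\le g(x)+g'(x)Y_nV+\tfrac12GY_n^2V.$$
Taking expectations and using $g(x)+g'(x)(U-x)\le g(U)$ gives (\ref{taylor}).

For (\ref{gs}), if $U\ge2s$ then $g_s(U')=0$. If $U<2s$, the expected increase is at most $2\rho_nY_n/s$ by (\ref{taylor}). It is also at most $g_s(x)-g_s(U)\le2\rho_nU/s\le4\rho_n$, since $g_s$ is nonincreasing. \qed

In particular, from the birth of $v_i$ on, $N_i(\cdot)$ is a nonnegative martingale under $\PE$. It has a finite limit $N_i(\infty)$ a.s.

\begin{lem}\label{sum}
For every $n\ge1$, $\ \sum_{k=1}^n\rho_k(Y_k/A_n)^{1/2}\le C$.
\end{lem}

{\it Proof.} Let $y_k=Y_k/A_n\le1$ and $z_k=Z_{k-1}/A_n$, so that $\rho_k=y_k/z_k$. If $y_k^q\ge1/z_k$, the $k$th term is at most $1/z_k\le y_k^q$. These terms add up to at most $1$.

For the other terms, $y_k\le\min\{z_k,z_k^{-1/q}\}$. By (\ref{basic}), $z_k\le z_{k+1}\le Cz_k$ and $\rho_k\le(z_{k+1}-z_k)/(\kappa z_k)$. Hence, for each $j\in\mathbb Z$, the sum of $\rho_k$ over the $k$ with $2^j\le z_k<2^{j+1}$ is at most $C$. So the other terms add up to at most
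$$C\sum_{j\in\mathbb Z}\min\{2^{j+1},2^{-j/q}\}^{1/2}\le C.$$ \qed

\subsection{Suprema estimates}

We give an upper bound, a lower bound, and a concentration estimate for $N^*$.

\begin{prop}\label{upper}
For every $n\ge0$, $\ \sum_i\EE\big[\max_{k\le n}N_i(k)^p\big]\le CA_n^p$.
\end{prop}

{\it Proof.} Let $u_k=\sum_i\EE[N_i(k)^p]$. Then $u_0\le C\le CA_n^p$. For $1\le k\le n$, put $\delta_k=(Y_k/A_n)^{1/2}\le1$. Considering separately $x\ge Y_k/\delta_k$ and $0\le x<Y_k/\delta_k$, we get
$$Y_kx(x+Y_k)^{p-2}\ \le\ C\delta_kx^p+CY_k^{p-1}\delta_k^{2-p}x.$$
Apply (\ref{taylor}) with $g(x)=x^p$ to each vertex of $G_{k-1}$, sum using $\rho_kZ_{k-1}=Y_k$, and add the new vertex. This gives
$$u_k\ \le\ (1+C\rho_k\delta_k)u_{k-1}+CY_k^p\delta_k^{2-p}\ \le\ (1+C\rho_k\delta_k)u_{k-1}+CY_k^qA_n^q,$$
because $\delta_k^{2-p}=(A_n/Y_k)^{q-1}\le(A_n/Y_k)^q$. By Lemma \ref{sum}, $\prod_{k\le n}(1+C\rho_k\delta_k)\le C$, so $u_n\le CA_n^p$. Doob's $L^p$ inequality, applied to each $N_i$, completes the proof. \qed

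The vertex born with the largest $Y_k$ may lose most of its normalized weight later. For the lower bound we therefore follow a bounded number of vertices together.

\begin{prop}\label{lower}
Suppose $n\ge1$, $A_n\le KR_n$ and $0<\delta\le\kappa/2$. Then
$$\PE\Big(N^*(n)<\tfrac12\kappa^2(\delta/K)^qR_n\Big)\ \le\ C(\delta K)^{1/2}.$$
\end{prop}

{\it Proof.} Choose $l\le n$ with $Y_l=R_n$. Call a step $k\in[l,n]$ ``large'' if $Y_k\ge\delta R_n$. There are at most $(K/\delta)^q$ large steps. Let $U_k$ be the sum of $N_i(k)$ over the vertices born at large steps, and let $s=\kappa^2R_n$. By (\ref{basic}), $g_s(U_l)=0$, and $Z_{k-1}\ge\kappa R_n$ for $k>l$.

If $k>l$ is large, then
$$U_k\ \ge\ (1-\rho_k)U_{k-1}+\kappa\rho_kZ_{k-1}\ \ge\ (1-\rho_k)U_{k-1}+\rho_ks.$$
Since $g_s$ is convex and nonincreasing with $g_s(s)=0$, it follows that $g_s(U_k)\le g_s(U_{k-1})$.

If $k>l$ is not large, then $\rho_k\le\delta/\kappa\le1/2$. By (\ref{gs}), the expected increase of $g_s(U_\cdot)$ at step $k$ is at most
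$$4\rho_kY_k/s\ \le\ C(\delta K)^{1/2}\rho_k(Y_k/A_n)^{1/2}.$$
Lemma \ref{sum} now gives $\PE(U_n<s/2)\le4\EE[g_s(U_n)]\le C(\delta K)^{1/2}$. Finally, $N^*(n)\ge(\delta/K)^qU_n$. \qed

For $y>0$, define
$$\Delta_n(y)=\sum_{k=1}^n\rho_k\,\frac{Y_k}{y}\Big(\frac{A_{k-1}}{y}\Big)^p.$$

\begin{prop}\label{conc}
Let $0<\epsilon\le1/2$ and $y\ge\max\{R_n,(1+|\beta|)/\epsilon\}$. With $\PE$-probability at least $1-C_\epsilon\Delta_n(y)$,
$$|N^*(k)-y|\le3\epsilon y\quad\text{for all }k\le n\text{ such that }R_k\ge(1-\epsilon)y.$$
\end{prop}

{\it Proof.} Let $g(x)=(x/y-1-\epsilon)_+^2$. Each vertex of $G_n$ is born with normalized weight at most $(1+\epsilon)y$. So $\sum_ig(N_i(k))$, $0\le k\le n$, is a submartingale starting at $0$. By (\ref{taylor}) and Proposition \ref{upper}, its $k$th increment has mean at most
$$\frac{\rho_kY_k}{y^2}\sum_i\EE\big[N_i(k-1);\,N_i(k-1)>\epsilon y\big]\ \le\ C\epsilon^{1-p}\rho_k\frac{Y_k}{y}\Big(\frac{A_{k-1}}y\Big)^p.$$
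Doob's inequality gives $\PE(\max_{k\le n}N^*(k)\ge(1+2\epsilon)y)\le C_\epsilon\Delta_n(y)$.

Next, let $l\le n$ be the first index with $Y_l\ge(1-\epsilon)y$; if there is none, we are done. Then $(1-2\epsilon)y\le N_{l+2}(l)\le2y$, and $A_{k-1}\ge y/2$ for $k>l$. By (\ref{taylor}) with $g(x)=x^2$,
$$\EE\big[(N_{l+2}(n)-N_{l+2}(l))^2\big]\ \le\ 2y\sum_{k=l+1}^n\rho_kY_k\ \le\ Cy^2\Delta_n(y).$$
By Doob's inequality again, $N_{l+2}$ falls below $(1-3\epsilon)y$ during $[l,n]$ with probability at most $C_\epsilon\Delta_n(y)$. \qed

\subsection{Estimates on pairs of vertices}

Two vertices form a time-dependent P\'olya urn in the sense of Pemantle \cite{Pem}, except that several draws may occur at once. We need the following version of the absence of atoms in its limit.

\begin{prop}\label{pair}
Let $i\ne j$, and once both vertices are born put $W_n=w_i(n)+w_j(n)$ and $\xi_n=w_i(n)/W_n$. Then $\{\xi_n\}$ is a martingale, and its limit $\xi$ satisfies
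$$\PE(\xi=1/2,\ W_n\to\infty)=0.$$
\end{prop}

{\it Proof.} Merge $v_i$ and $v_j$ into one vertex of weight $W_n$. By (\ref{choice}), the merged process evolves without reference to how $W_n$ is split. We may therefore generate it first, for all times. Then each bundle which chose the merged vertex at step $n$ is sent to $v_i$ with probability $\xi_{n-1}$, independently. Let $\mathcal H_n$ be generated by $\F_n$ and the whole merged process. We have
$$\xi_n-\xi_{n-1}=\sum_a\delta_{n,a}(B_{n,a}-\xi_{n-1}).$$
Here $a$ runs over these bundles, $\delta_{n,a}$ is the size of $a$ divided by $W_n$, and given $\mathcal H_{n-1}$ the $B_{n,a}$ are independent Bernoulli$(\xi_{n-1})$ variables. This proves the martingale property. With $\sigma_n=\sum_a\delta_{n,a}^2$, it also gives
$$E[\xi_n(1-\xi_n)|\mathcal H_{n-1}]=(1-\sigma_n)\xi_{n-1}(1-\xi_{n-1}).$$
Let $u_n=\min\{1,\sum_{l>n}\sigma_l\}$, which is positive when $W_l\to\infty$. Then
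$$E[(\xi-\xi_n)^2|\mathcal H_n]=\xi_n(1-\xi_n)\Big(1-\prod_{l>n}(1-\sigma_l)\Big)\ \ge\ \tfrac12\xi_n(1-\xi_n)u_n.$$
The Azuma--Hoeffding inequality, applied one bundle at a time, and the bound $|\xi-\xi_n|\le1$ give $E[(\xi-\xi_n)^4|\mathcal H_n]\le Cu_n^2$.

As $\xi-\xi_n$ is centered given $\mathcal H_n$, on the event $\{1/4\le\xi_n\le3/4,\ W_l\to\infty\}$ we obtain
$$0<E[(\xi-\tfrac12)^4|\mathcal H_n]\ \le\ C\,E[(\xi-\tfrac12)^2|\mathcal H_n]^2.$$
By the Cauchy--Schwarz inequality, $P(\xi\ne1/2|\mathcal H_n)\ge1/C$ on this event. But by L\'evy's zero-one law, $P(\xi\ne1/2|\mathcal H_n)\to0$ a.s.\ on $\{\xi=1/2\}$. The claim follows. \qed

\subsection{Estimates on the normalization}

It remains to understand $Q_n$, $R_n$ and $A_n$, which depend only on $\{X_k\}$. We have $S_l/S_{l-1}=1+(2X_l+\beta)/S_{l-1}$, and $|\log(1+x)-x|\le x^2$ for $x\ge0$. Hence, for $0\le k\le n$,
\begin{equation}\label{logQ}
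\bigg|\log\frac{Q_n}{Q_k}-\frac12\log\frac{S_n}{S_k}+\frac\beta2\sum_{l=k}^{n-1}\frac1{S_l}\bigg|\ \le\ C\sum_{l=k+1}^n\frac{X_l^2}{S_{l-1}^2}.
\end{equation}
Under an $X\log X$ condition, the sum of reciprocals is treated in \cite[Section III.9]{AN} and used in \cite{AGS}. Truncation lets us dispense with that condition.

\begin{prop}\label{norm}
If $m<\infty$, then $Q_n/a_n$ converges a.s.\ to a limit in $(0,\infty)$. If also $\beta=0$ or $E[X\log X]<\infty$, then $a_n/n^\theta$ converges to a limit in $(0,\infty)$.
\end{prop}

{\it Proof.} Let $X_k'=X_k\wedge k$. As $m<\infty$, we have $X_k'=X_k$ for all large $k$ a.s., and $\sum_kE[X_k'^2]/k^2<\infty$. In particular, $\sum_kX_k^2/S_{k-1}^2<\infty$ a.s.

Define $S_k'$ like $S_k$, but from $\{X_k'\}$. Let $s_k=E[S_k']$ and $D_k=S_k'-s_k$. Then $S_k',s_k\ge k$, and $S_k-S_k'$ is eventually constant. Write
$$\frac1{S_k'}=\frac1{s_k}-\frac{D_k}{s_k^2}+\frac{D_k^2}{s_k^2S_k'}.$$
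The last term is a.s.\ summable, since $\sum_kE[D_k^2]/k^3\le C\sum_jE[X_j'^2]/j^2$. With $t_j=\sum_{k\ge j}s_k^{-2}\le2/j$,
$$\sum_{k=1}^n\frac{D_k}{s_k^2}=\sum_{j=1}^nt_j(D_j-D_{j-1})-t_{n+1}D_n.$$
This converges a.s., because the sum on the right is an $L^2$ bounded martingale and $D_n/n\to0$. Also,
$$|s_k-k(2m(k)+\beta)|\ \le\ S_0+2\sum_{j=1}^k(m(k)-m(j))\ \le\ S_0+2E[X_k'^2],$$
so $1/s_k-1/(k(2m(k)+\beta))$ is absolutely summable. Since $x(2m(x)+\beta)$ is increasing, we conclude that
$$\sum_{l=0}^{n-1}\frac1{S_l}-\int_1^n\frac{dx}{x(2m(x)+\beta)}$$
converges a.s. The first claim now follows from (\ref{logQ}), the limit $S_n/n\to2m+\beta$, and the identity
\begin{equation}\label{ident}
\frac12-\frac{\beta}{2(2\mu+\beta)}=\frac{\mu}{2\mu+\beta}.
\end{equation}
For the second claim, note that $|m(x)/(2m(x)+\beta)-\theta|\le|\beta|E[(X-x)_+]$, and that $\int_1^\infty E[(X-x)_+]\,dx/x\le E[X\log X]$. \qed

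The next estimate holds for every distribution.

\begin{prop}\label{free}
For every $\epsilon>0$ there is $K$, depending only on $\epsilon$ and $\beta$, such that for all $n\ge1$,
$$P\big(L_n/K\le Q_nR_n\le Q_nA_n\le KL_n\big)\ \ge\ 1-\epsilon.$$
\end{prop}

{\it Proof.} Condition throughout on the unordered values $x_1,\ldots,x_n$ of $X_1,\ldots,X_n$. They appear in uniformly random order, and $\mu=T_n/n$, $L=L_n$ and $\vartheta=1/r_n=\mu/(2\mu+\beta)$ are now constants. In this proof, ``tight'' means tight uniformly in $n$ and $x_1,\ldots,x_n$. Put $\eta=1-1/r_->0$. Since $\mu n^\vartheta\le L\le\mu n$, there is a real number $k_0\in[1,n]$ with
\begin{equation}\label{k0}
L=\mu k_0(n/k_0)^\vartheta.
\end{equation}

{\it Step 1.} Let $V_k=X_k(n/k)^\vartheta/L$ and $\mathcal N(t)=\#\{k\le n:V_k\ge t\}$. Then $\mathcal N(t)$ counts the $j$ for which $x_j$ occupies one of the first
$$n_j=\min\big\{n,\lfloor n(x_j/(tL))^{r_n}\rfloor\big\}$$
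places. Hence $E[\mathcal N(t)]=\sum_jn_j/n\le t^{-r_n}$. It follows that $\max_kV_k$ is tight, and that
$$E\sum_k\min\{1,V_k^q\}=\int_0^1qt^{q-1}E[\mathcal N(t)]\,dt\le q.$$
So $\|V\|_q=(\sum_kV_k^q)^{1/q}$ is tight.

Now let $t<1$. If some $n_j=n$, then $\mathcal N(t)\ge1$. Otherwise $E[\mathcal N(t)]\ge t^{-r_n}-1\ge t^{-1}-1$. The events counted by $\mathcal N(t)$ are negatively correlated, as $n_i(n_j-1)/(n(n-1))\le n_in_j/n^2$ when $n_i\le n_j$. In both cases, by Chebyshev's inequality, $P(\mathcal N(t)=0)\le t/(1-t)$.

Also, $E[V_k]=k_0^{-1}(k_0/k)^\vartheta$ by (\ref{k0}), so $\sum_{k\le\delta k_0}P(V_k\ge t)\le C\delta^\eta/t$ for $\delta<1$. We can thus choose $t$, and then $\delta$, depending only on $\epsilon$ and $\beta$, so that
\begin{equation}\label{good}
P(V_k\ge t\text{ for some }k\in(\delta k_0,n])\ \ge\ 1-\epsilon/4.
\end{equation}

{\it Step 2.} We compare $Q_n/Q_k$ with $(n/k)^\vartheta$. By (\ref{k0}), $E[(X_1/\mu)^{r_n}]=k_0^{r_n-1}$. Let $s=r_-\in(1,2]$. As $E[X_1/\mu]=1$ and $s\le r_n$, H\"older's inequality gives
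\begin{equation}\label{smom}
E[(X_1/\mu)^s]\le k_0^{s-1}.
\end{equation}
We use two classical facts. The mean of a convex function of a sample sum is no larger without replacement than with replacement \cite[Theorem 4]{Hoe}. Also, $E|\sum_j\zeta_j|^s\le2\sum_jE|\zeta_j|^s$ for independent centered $\zeta_j$ \cite{vBE}. For $e_k=T_k/(k\mu)-1$, they give $E|e_k|^s\le C(k_0/k)^{s-1}$, and so
\begin{equation}\label{ek}
E|e_k|\le C(k_0/k)^\eta.
\end{equation}

Let $k_1=\min\{n,\lceil Bk_0\rceil\}$ with $B\ge1$, so that $k_0\le k_1\le2Bk_0$. The sequence $\{e_k\}$ is a reverse martingale with $e_n=0$. By (\ref{ek}) and Doob's inequality, we can choose $B$, depending only on $\epsilon$ and $\beta$, so that the event $\Omega_1=\{\max_{k_1\le k\le n}|e_k|\le1/2\}$ has probability at least $1-\epsilon/4$.

On $\Omega_1$, for $k_1\le k\le n$, we have $k\mu/2\le S_k\le Ck\mu$. Since $S_k=k(2\mu+\beta)+S_0+2k\mu e_k$, also
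$$\Big|\frac1{S_k}-\frac1{k(2\mu+\beta)}\Big|\le\frac C{k^2}+\frac{C|e_k|}k.$$
Put $\Gamma=\max_{k_1\le k\le n}|\log(Q_n/Q_k)-\vartheta\log(n/k)|$. By (\ref{logQ}) and (\ref{ident}), on $\Omega_1$,
$$\Gamma\ \le\ C+C\sum_{l=k_1}^n\frac{|e_l|}l+C\bigg(\sum_{l=k_1+1}^n\Big(\frac{X_l}{l\mu}\Big)^s\bigg)^{2/s}.$$
By (\ref{smom}), (\ref{ek}) and $k_1\ge k_0$, both sums have mean at most $C$. So $\Gamma\,I(\Omega_1)$ is tight.

{\it Step 3.} By (\ref{basic}), $\sum_{k\le k_1}Y_k\le Z_{k_1}/\kappa$. Hence, on $\Omega_1$,
$$Q_nA_n\ \le\ \frac{S_{k_1}}{\kappa}\frac{Q_n}{Q_{k_1}}+e^\Gamma L\|V\|_q\ \le\ e^\Gamma L\,(CB+\|V\|_q),$$
where we used $\mu k_1(n/k_1)^\vartheta=(k_1/k_0)^{1-\vartheta}L\le2BL$. If $k$ is as in (\ref{good}), then $k\vee k_1\le2Bk/\delta$, and so
$$Q_nR_n\ \ge\ X_k\frac{Q_n}{Q_{k\vee k_1}}\ \ge\ e^{-\Gamma}\frac{t\delta}{2B}\,L.$$
The tightness of $\Gamma\,I(\Omega_1)$ and $\|V\|_q$ now gives the result. \qed

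\section{Proof of main results}

The theorems are proved in the order in which they were stated.

\subsection{The threshold for a persistent hub}

\noindent{\bf Proof of Theorem \ref{hub}(i).} As $r>1$, Proposition \ref{norm} shows that $Q_n/n^\theta\to V\in(0,\infty)$ a.s. Put $\gamma_i=VN_i(\infty)$. Since $q\theta\ge1+1/r_+$,
$$\sum_kE\min\{1,(X_k/k^\theta)^q\}\ \le\ CE[X^r]<\infty.$$
Hence $\sup_nA_n<\infty$ a.s. By Proposition \ref{upper}, $\sum_i\sup_nN_i(n)^p<\infty$ a.s., so $\sup_nN_i(n)\to0$ as $i\to\infty$. Therefore $\gamma_i\to0$, and $N_i(n)\to N_i(\infty)$ uniformly in $i$. This gives the uniform convergence in the statement.

We next show that $\gamma_i>0$. At step $n$, the vertex $v_i$, once born, receives an edge with conditional probability at least $\kappa/S_{n-1}$. As $\sum_n1/S_n=\infty$, we get $w_i(n)\to\infty$ a.s. Also $\rho_n\le CX_n/n\to0$ a.s.

Let $n$ be so large that $v_i$ is born and $\rho_l\le1/2$ for all $l>n$. Apply (\ref{gs}) at all steps after $n$, with $s=N_i(n)$, and use $\min\{1,x\}\le x^\kappa$. This gives
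$$P(N_i(\infty)=0|\F_n)\ \le\ 4\sum_{l>n}\rho_l\Big(\frac{X_lQ_n}{w_i(n)Q_l}\Big)^\kappa\ \le\ \frac{C'}{w_i(n)^\kappa}\sum_{l>n}\frac{X_l^{1+\kappa}}{l}\Big(\frac nl\Big)^{\theta\kappa},$$
where $C'$ is a finite random variable not depending on $n$. As $1+\kappa\le r$, the last sum has mean at most $E[X^r]/(\theta\kappa)$. So the left side tends to $0$ in probability, and $P(N_i(\infty)=0)=0$.

Finally, if $\gamma_i=\gamma_j$ with $i\ne j$, then $w_i(n)/(w_i(n)+w_j(n))\to1/2$. By Proposition \ref{pair}, this has probability $0$. The assertions on $M_n$ and $I_n$ follow from the uniform convergence. \qed

\noindent{\bf Proof of Theorem \ref{hub}(ii).} Let $\mathcal S=\{s>0:E[X^{1/s}]<\infty\}$. By the second Borel--Cantelli lemma, $s\in\mathcal S$ whenever $X_n=O(n^s)$ with positive probability. Since $\theta\notin\mathcal S$ and $M_n\ge X_n$, the first assertion follows.

We claim that
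\begin{equation}\label{Rinf}
R_n\to\infty\quad\text{a.s.}
\end{equation}
First, $S_n/S_{n-1}\le(Q_n/Q_{n-1})^C$. So $Q_n\to\infty$, and hence $\sum_n\rho_n=\infty$. By (\ref{basic}), $Z_n\ge(1+\kappa\rho_n)Z_{n-1}$, so also $Z_n\to\infty$.

Suppose that $\Omega_0=\{\sup_nY_n<\infty\}$ has positive probability. On $\Omega_0$ we have $\rho_n=Y_n/Z_{n-1}\to0$, so that $Z_n/Z_{n-1}\ge(Q_n/Q_{n-1})^{\kappa/2}$ for large $n$. Thus $Q_n^{1+\kappa/2}=O(Q_nZ_n)=O(S_n)$. With $\lambda=1/(1+\kappa/2)<1$, this gives
\begin{equation}\label{boot}
X_n=O(Q_n)=O(S_n^\lambda)\quad\text{on }\Omega_0.
\end{equation}
Then $S_n^{1-\lambda}-S_{n-1}^{1-\lambda}\le(S_n-S_{n-1})S_n^{-\lambda}=O(1)$ on $\Omega_0$, and so $1/(1-\lambda)\in\mathcal S$.

If $s\in\mathcal S$ and $s\ge1$, the Marcinkiewicz--Zygmund strong law gives $S_n=O(n^s)$ a.s., and (\ref{boot}) gives $\lambda s\in\mathcal S$. By iteration, $\mathcal S$ contains a number less than $1$. So $E[X\log X]<\infty$, and $Q_n=O(n^\theta)$ a.s.\ by Proposition \ref{norm}. Now (\ref{boot}) gives $\theta\in\mathcal S$, a contradiction. This proves (\ref{Rinf}).

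Fix $i$, take $k\ge i$, and let $\xi$ be the limit in Proposition \ref{pair} with $j=k+2$. Since $w_i(n)+w_j(n)\le2(M_n+\beta)$,
$$\EE\Big[\limsup_{n\to\infty}\frac{w_i(n)}{M_n+\beta}\Big]\ \le\ 2\EE[\xi]=2\EE[\xi_k]\ \le\ \frac{2\EE[N_i(k)]}{\kappa Y_k}.$$
The numerator does not depend on $k$, and $\sup_kY_k=\infty$. Hence $d_i(n)/M_n\to0$ a.s.\ for each $i$, which forces $I_n\to\infty$. \qed

\subsection{The order of the maximal degree}

\noindent{\bf Proof of Theorem \ref{order}.} Take $K$ from Proposition \ref{free} with $\epsilon/2$ in place of $\epsilon$. The event in that proposition belongs to $\mathcal E$, and on it $A_n\le K^2R_n$. By Proposition \ref{upper} with Markov's inequality, and by Proposition \ref{lower}, there is $K'$ depending only on $\epsilon$ and $\beta$ such that, on this event,
$$\PE\big(R_n/K'\le N^*(n)\le K'A_n\big)\ \ge\ 1-\epsilon/2.$$
Since $Q_nN^*(n)=M_n+\beta$ lies between $\kappa M_n$ and $CM_n$, the theorem follows. \qed

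\subsection{Almost sure asymptotics}

We will apply Proposition \ref{conc} along a geometric sequence of levels. The next lemma makes the error probabilities summable. Let
$$J_n=\Big(\sum_{k=1}^n(X_ka_n/a_k)^q\Big)^{1/q},$$
and note from (\ref{an}) that
\begin{equation}\label{agrow}
(n/k)^{1/r_+}\le a_n/a_k\le n/k,\qquad 1\le k\le n.
\end{equation}

\begin{lem}\label{summable}
If $m<\infty$, then $\displaystyle E\sum_{k\ge2}\frac{X_k^2}{k}\,\frac{J_{k-1}^p}{H_k^{p+1}}\le Cm$.
\end{lem}

{\it Proof.} We first show that, for every $h\ge1$,
\begin{equation}\label{occ}
E\sum_{n\ge1}\frac1n\Big(\frac{J_n}h\Big)^pI(H_n\le h)\ \le\ C.
\end{equation}
Put $H_0=J_0=0$ and $\tau=\max\{n\ge0:H_n\le h\}$, which is finite as $H_n\uparrow\infty$. For $1\le n\le\tau$, (\ref{agrow}) gives $J_n\le(n/\tau)^{1/r_+}J_\tau$. So the sum in (\ref{occ}) is at most $C(J_\tau/h)^p$.

Let $\Lambda_n(h)=\sum_{k=1}^nP(X>ha_k/a_n)$, which increases to infinity with $n$. By independence, $P(\tau\ge n)\le e^{-\Lambda_n(h)}$. For $0<t<1$ and $\ell=\lceil t^{-r_+}\rceil$, (\ref{agrow}) gives $ta_k\ge a_{\lfloor k/\ell\rfloor}$ when $k\ge\ell$. Therefore
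\begin{equation}\label{doubling}
\Lambda_n(th)\ \le\ \ell+\ell\Lambda_n(h)\ \le\ 2t^{-r_+}(1+\Lambda_n(h)).
\end{equation}

Let $n_0=0$ and $n_j=\max\{n\ge0:\Lambda_n(h)\le j\}$ for $j\ge1$. Then $P(\tau>n_{j-1})\le e^{-(j-1)}$. On $\{\tau\le n_j\}$,
$$(J_\tau/h)^q\ \le\ F_j:=\sum_{k=1}^{n_j}\min\Big\{1,\Big(\frac{X_ka_{n_j}}{ha_k}\Big)^q\Big\}.$$
By (\ref{doubling}), $E[F_j]=\int_0^1qt^{q-1}\Lambda_{n_j}(th)\,dt\le Cj$. As $F_j$ is a sum of independent $[0,1]$-valued variables, $E[F_j^4]\le Cj^4$. Since $p=2q$, the Cauchy--Schwarz inequality gives
$$E[(J_\tau/h)^p]\ \le\ \sum_{j\ge1}E[F_j^2;\,\tau>n_{j-1}]\ \le\ C\sum_{j\ge1}j^2e^{-(j-1)/2}.$$
This proves (\ref{occ}).

Now $H_k\ge\max\{X_k,H_{k-1}\}$, so
$$H_k^{-p-1}\ \le\ (p+1)\int_1^\infty h^{-p-2}I(X_k\le h,\ H_{k-1}\le h)\,dh.$$
Also, $X_k$ is independent of $(J_{k-1},H_{k-1})$. By (\ref{occ}), the expectation in the lemma is at most $C\int_1^\infty h^{-2}E[X^2;X\le h]\,dh=Cm$. \qed

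\noindent{\bf Proof of Theorem \ref{as}.} Fix $0<\epsilon<1/3$. Let $y_j=(1-\epsilon)^{-j}$ and $\nu_j=\max\{n\ge0:R_n\le y_j\}$, where $R_0=0$. The $\nu_j$ are $\mathcal E$-measurable, and finite by (\ref{Rinf}). Summing a geometric series,
$$\sum_{j\ge1}\Delta_{\nu_j}(y_j)=\sum_{k\ge1}\rho_kY_kA_{k-1}^p\sum_{j\ge1:\,y_j\ge R_k}y_j^{-p-1}\ \le\ C_\epsilon\sum_{k\ge1}\frac{\rho_kY_kA_{k-1}^p}{R_k^{p+1}}.$$
We have $\rho_k\le CX_k/k$ and $a_k\le2a_{k-1}$. By Proposition \ref{norm}, $Q_k/a_k$ is a.s.\ bounded away from $0$ and $\infty$. So, for $k\ge2$, the terms of the last series are bounded by a finite random multiple of those in Lemma \ref{summable}. The series therefore converges a.s.

By the Borel--Cantelli lemma under $\PE$, the conclusion of Proposition \ref{conc} with $(n,y)=(\nu_j,y_j)$ holds a.s.\ for all large $j$. Given a large $n$, take $j$ with $(1-\epsilon)y_j<R_n\le y_j$. Then $|N^*(n)-y_j|\le3\epsilon y_j$. Letting $\epsilon\downarrow0$ along a sequence, we get $N^*(n)/R_n\to1$, that is $M_n\sim Q_nR_n$ a.s.

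Two unbounded positive sequences which are asymptotically equivalent have asymptotically equivalent running maxima. By Proposition \ref{norm} and (\ref{Rinf}), we may thus replace $Q_k$ by $a_k$ in $Q_nR_n=Q_n\max_{k\le n}X_k/Q_k$. When $\beta=0$ or $E[X\log X]<\infty$, we may also replace it by $k^\theta$. \qed

\subsection{Limit laws for power-law edge additions}

\noindent{\bf Proof of Theorem \ref{limits}.} Write $\bar F(x)=P(X>x)$.

{\it Part (i) when $m<\infty$.} Here $E[X^r]=\infty$, so by Theorem \ref{as} it suffices to consider
$$P(H_n\le xb_n)=\prod_{k=1}^n\big(1-\bar F(xb_na_k/a_n)\big).$$
The sequences $a_n$ and $b_n$ are regularly varying with indices $\theta<1/\alpha$. Hence $b_n/a_n\to\infty$, and the factors tend to $1$ uniformly in $k$. If $k/n\to u\in(0,1]$, then $n\bar F(xb_na_k/a_n)\to x^{-\alpha}u^{-\alpha\theta}$. By Potter's bounds \cite[Theorem 1.5.6]{BGT}, this quantity is $O((n/k)^\lambda)$ uniformly in $k\le n$, for some $\lambda<1$. By dominated convergence,
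$$\sum_{k=1}^n\bar F(xb_na_k/a_n)\ \to\ x^{-\alpha}\int_0^1u^{-\alpha\theta}du=\frac r{r-\alpha}\,x^{-\alpha}.$$

{\it Part (i) when $m=\infty$.} Now $\alpha=1$ and $r=2$. We use standard properties of tails of index $-1$ (cf.\ \cite[Sections 8.3 and 8.8]{BGT}). The function $m(\cdot)$ is slowly varying, and in probability
$$T_{\lfloor nu\rfloor}/T_n\to u\ \ (0<u\le1),\qquad T_n/n\to\infty,\qquad T_n/b_n\to\infty.$$
By monotonicity, the first limit is uniform in $u$. Also, $b_n^{-s}\sum_{k\le n}X_k^s$ is tight for each $s>1$. Taking $s=r_-$ shows that $L_n/b_n$ is tight. By Proposition \ref{free}, so are $Q_nA_n/b_n$ and $A_n/R_n$.

Fix $0<\delta<1$ and let $l=\lfloor\delta n\rfloor$. By (\ref{logQ}),
$$\max_{l\le k\le n}\big|Q_n/Q_k-(n/k)^{1/2}\big|\to0\quad\text{in probability}.$$
In the identity
$$\frac{Q_nA_l}{b_n}=\frac{Q_n}{Q_l}\cdot\frac{b_l}{b_n}\cdot\frac{Q_lA_l}{b_l},$$
the product of the first two factors tends to $\delta^{1/2}$. So $Q_nA_l/b_n\to0$ in probability as $n\to\infty$ and then $\delta\downarrow0$. As in the previous case,
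$$P\Big(\max_{l<k\le n}X_k(n/k)^{1/2}\le xb_n\Big)\to\exp\Big\{-x^{-1}\int_\delta^1u^{-1/2}du\Big\}.$$
It follows that $P(Q_nR_n\le xb_n)\to e^{-2/x}$.

Next, Lemma \ref{sum} gives $\sum_{k\le l}\rho_kY_k\le CA_l$, and so
$$\frac{Q_n}{b_n}\sum_{k=1}^n\rho_kY_k\ \le\ C\frac{Q_nA_l}{b_n}+\frac{Q_n}{Q_l}\,\frac{\sum_{k\le n}X_k^2}{b_nT_l}.$$
Letting $n\to\infty$ and then $\delta\downarrow0$ shows that the left side tends to $0$ in probability. Therefore
$$\Delta_n(R_n)\ \le\ (A_n/R_n)^p\sum_{k=1}^n\rho_kY_k/R_n\ \to\ 0\quad\text{in probability}.$$
By (\ref{Rinf}) and Proposition \ref{conc} with $y=R_n$, we get $M_n/(Q_nR_n)\to1$ in probability. This completes part (i).

{\it Part (ii).} Here $E[X\log X]<\infty$ and $E[X^r]=\infty$. Uniformly in $k\le n$,
$$P\big(X_k(n/k)^\theta>x(cn\log n)^\theta\big)=\bar F\big(x(ck\log n)^\theta\big)\sim\frac{x^{-r}}{k\log n}.$$
These probabilities are uniformly small and their sum tends to $x^{-r}$. The claim follows from Theorem \ref{as}.

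{\it Part (iii).} Under rule (A), associate two ends with step $k$. The end of type $0$ has mass $X_k+\beta$ and sits at $v_{k+2}$. The end of type $1$ has mass $X_k$ and sits at the chosen vertex. Place also an end of type $0$ and mass $1+\beta$ at each of $v_1,v_2$. The weight of a vertex is the total mass of its ends. So the model can be generated by linking each end of type $1$, independently, to an earlier end chosen proportionally to mass. Then $M_n+\beta$ is the largest mass of a connected set of ends.

Let $k_j$ be the index of the $j$th largest of $X_1,\ldots,X_n$, with ties broken at random. The pairs $(k_j/n,X_{k_j}/b_n)$, $j\ge1$, and $T_n/b_n$ converge jointly in distribution to $(t_j,x_j)$, $j\ge1$, and $\sum_jx_j$ (cf.\ \cite{LWZ}). By Skorokhod's representation, assume that this convergence is a.s., and condition on all these variables. Label the ends of step $k_j$ by $(j,0)$ and $(j,1)$.

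As $n/b_n\to0$, Scheff\'e's lemma shows that the masses divided by $b_n$ converge in $\ell^1$ to those defining $\mathcal M_\alpha$. The $t_j$ are distinct, and each has positive mass before it. So, for each $j$, the law of the end chosen by $(j,1)$ converges in total variation. Couple the links, independently over $j$, so that each agrees with its limit with probability tending to $1$.

In the limit, each link goes back in time and reaches an end of type $0$ with probability $1/2$. The chain of links from any end thus stops at an end of type $0$ after finitely many steps. Hence, for each fixed end, the type $0$ end of its component agrees with the limiting one with probability tending to $1$. Together with the $\ell^1$ convergence of the masses, this gives $(M_n+\beta)/b_n\to\mathcal M_\alpha$ in probability under the coupling. \qed

\end{document}
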